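\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\SER}{\mathtt{SER}_P}
\newcommand{\SNR}{\mathtt{SNR}}
\newcommand{\dv}{\mathtt{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\title{The Exact Optimality of Relay Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

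\begin{abstract}
We study the symbol error rate (SER) of limited feedback beamforming over $R$ parallel amplify-and-forward relays at power level $P$. Koyuncu and Jafarkhani showed that an optimal codebook of $K\le R$ vectors must approach an orthogonal multiple-relay selection (OMRS) codebook as $P\to\infty$, and that a full-diversity codebook must contain the single-relay selection (SRS) vectors in the limit. We prove the following:

For $K\le R$ and all $P$ above a finite threshold, every SER-optimal codebook consists exactly of $K$ SRS vectors. The range $K\le R$ cannot be extended: for $R\ge2$, an optimal codebook of $R+1$ vectors never contains all the SRS vectors.

We also determine the SER of every codebook, to within a factor that depends neither on the codebook nor on $P$. The diversity of a fixed codebook is the least number $\tau$ of relays that meet the support of every codeword. If the codebook is finite, its SER has order $P^{-\tau}(\log P)^{\kappa}$ for an explicit integer $\kappa$. For power-dependent codebooks, we obtain necessary and sufficient conditions for maximal diversity. These results prove the conjecture that OMRS is sufficient, and establish the conjectured $1/P$ rate of convergence to SRS.
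\end{abstract}

\section{Introduction}
\IEEEPARstart{F}{eedback} of channel state information allows the relays of an amplify-and-forward (AF) network to act as a distributed antenna array \cite{jing1}. When only a few feedback bits are available, the receiver picks a beamforming vector from a codebook and broadcasts its index \cite{koyuncu1,zhao5}. The design problem is to find the codebook of a given cardinality that has the least symbol error rate (SER).

The simplest codebook is that of single-relay selection (SRS), in which each codeword activates one relay. With $R$ relays it achieves the full diversity order $R$ \cite{koyuncu1,zhao6,jing6}. Its high-power performance, and its relation to more elaborate codebooks, were studied in \cite{zhao5,zhao6}.

The work closest to ours is that of Koyuncu and Jafarkhani \cite{kj}, whose model and terminology we adopt. An \emph{i-codebook} is independent of the power level $P$, whereas a \emph{d-codebook} may vary with it. An \emph{orthogonal multiple-relay selection} (OMRS) codebook is one whose vectors have pairwise disjoint supports. They proved that an i-codebook has diversity $R$ only if it contains the SRS vectors. For optimal d-codebooks with at least $R$ vectors, they showed that there are codewords within squared distance $O(1/\log P)$ of the SRS vectors. They also proved that a codebook of $K\le R$ vectors has diversity at most $K$, and that an optimal one is OMRS in the limit. All of these conclusions come from a lower bound on the SER. They conjectured that every OMRS codebook achieves diversity $K$, and that the correct rate of convergence to SRS is $1/P$. We are not aware of a later resolution of either conjecture.

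Our contributions are as follows. First, we find the SER of an arbitrary codebook up to a constant factor, uniformly in the codebook and in $P$ (Theorem~\ref{thmgeneral}). This gives a formula for the diversity of every d-codebook. For i-codebooks, it shows that the diversity bound of \cite[Theorem 1]{kj} is always attained, which proves the OMRS conjecture (Theorem~\ref{thmi}). For finite i-codebooks we also find the exact power of $\log P$ in the SER. Logarithmic terms of this kind are familiar from distributed space-time coding \cite{jing4}, and were formalized as second-order diversity in \cite{koyuncu3}.

Second, we characterize the d-codebooks of maximal diversity (Theorems~\ref{thmlarge} and~\ref{thmsmall}). The SER is $O(P^{-R})$ if and only if the codebook comes within squared distance $O(1/P)$ of the SRS vectors. Diversity $R$ alone tolerates an extra factor $P^{o(1)}$.

Finally, we solve the design problem for $K\le R$ at every sufficiently large finite power. Each optimal codebook consists exactly of $K$ SRS vectors (Theorem~\ref{thmexact}). Thus no limit needs to be taken, and no OMRS codebook that uses a multiple-relay vector is optimal. For $K=R+1$, in contrast, it is never optimal to keep all the SRS vectors (Proposition~\ref{propsharp}).

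Section~\ref{secmodel} describes the model, and Section~\ref{secgeneral} gives the performance of arbitrary codebooks. Sections~\ref{secdiv} and~\ref{secexact} treat diversity-optimal and SER-optimal codebooks, respectively. Section~\ref{secconc} concludes, and the longer proofs are in the appendices.

\textit{Notation:} $[R]=\{1,\ldots,R\}$. Beamforming vectors are rows, $\be_r$ is the $r$th unit row vector, and $\bx_S$ is the restriction of $\bx$ to $S\subset[R]$. The conjugate transpose is $(\cdot)^*$, the Euclidean norm is $\|\cdot\|$, and $\preceq$ is the positive semidefinite order. $\E[X;G]$ is the expectation of $X\mathbf{1}_G$. The letters $c,C$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on the fixed network parameters. We write $f\asymp g$ if $cg\le f\le Cg$.

\section{Network Model and Problem Statement}
\label{secmodel}
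\subsection{System Model}
A transmitter reaches a receiver through $R$ parallel relays, with no direct link. The channels into and out of relay $r$ are $f_r\sim\mathcal{CN}(0,\sigma_{f_r}^2)$ and $g_r\sim\mathcal{CN}(0,\sigma_{g_r}^2)$, all independent. The power constraints are $P_i=p_iP$ for $i=0,\ldots,R$, where index $0$ is the transmitter. The numbers $R$, $p_i$, $\sigma_{f_r}$, $\sigma_{g_r}$ are positive and fixed, and all noises have unit variance.

Given a beamforming vector $\bx$ with $\|\bx\|_\infty\le1$, relay $r$ multiplies its received signal by $x_r\sqrt{\rho_r}$, where $\rho_r=P_r/(1+|f_r|^2P_0)$. Put $v_r=\sqrt{P_0\rho_r}f_rg_r$ and $z_r=\rho_r|g_r|^2$, and let $\bv$ be the column vector of the $v_r$. The received SNR is
\begin{equation}\label{snr}
\SNR(\bx)=\frac{|\bx\bv|^2}{1+\sum_r|x_r|^2z_r}.
\end{equation}

\subsection{Problem Statement}
Scaling $\bx$ up can only increase (\ref{snr}). As in \cite{koyuncu1,kj}, we therefore define a \emph{codebook} to be a nonempty compact subset $\cC$ of $\{\bx\in\mathbb{C}^R:\|\bx\|_\infty=1\}$. The receiver feeds back a codeword of largest SNR. With binary signaling, and with $\mathrm{Q}$ the Gaussian tail function,
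\begin{equation}\label{ser}
\SER(\cC)=\E\,\mathrm{Q}\Bigl(\sqrt{2\max_{\bx\in\cC}\SNR(\bx)}\Bigr)
=\int_0^\infty\Pr\Bigl(\max_{\bx\in\cC}\SNR(\bx)\le s\Bigr)\frac{e^{-s}}{2\sqrt{\pi s}}\dd s.
\end{equation}
A d-codebook $\cD$ assigns a codebook $\cD_P$ to each $P$. Its diversity is $\dv(\cD)=\lim_{P\to\infty}-\log\SER(\cD_P)/\log P$, when the limit exists. An i-codebook is a constant d-codebook.

Multiplying a codeword by a phase does not affect its SNR. We call $e^{\mathrm{i}\phi}\be_r$ an \emph{SRS vector for relay $r$}. A codebook is \emph{$K$-optimal at $P$} if it minimizes (\ref{ser}) among codebooks of at most $K$ vectors. Minimizers exist by compactness.

\subsection{Channel Statistics}
The variables $T_r=P_0|f_r|^2$ and $U_r=P_r|g_r|^2$ are independent exponentials with means $A_r=p_0\sigma_{f_r}^2P$ and $B_r=p_r\sigma_{g_r}^2P$. We have $z_r=U_r/(1+T_r)$ and $|v_r|^2=T_rz_r\le U_r$. The phase of $v_r$ is uniform and independent of $(T_r,U_r)$. Let
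\[
\gamma_r=\SNR(\be_r)=\frac{T_rU_r}{1+T_r+U_r},\qquad F_r(s)=\Pr(\gamma_r\le s),\qquad
\theta_r=\frac1{p_0\sigma_{f_r}^2}+\frac1{p_r\sigma_{g_r}^2}.
\]
We drop the index $r$ when only one relay is involved.

\begin{lemma}\label{lemstat}
Let $P\ge2$.
\begin{enumerate}
\item The pair $(z,v)\in(0,\infty)\times\mathbb{C}$ has density
\begin{equation}\label{density}
\psi(z,v)=\frac{z+|v|^2}{\pi ABz^2}\,e^{-z/B-\lambda(z)|v|^2},\qquad\lambda(z)=\frac1B+\frac1{Az}.
\end{equation}
\item The density of $v$ is $m(|v|^2)$, where $\log m$ is convex and decreasing, and $m(q)\le CP^{-1}e^{-q/B}(1+q^{-1/2})$. For $0<q\le1$, we have $m(q)\ge c/P$ and $|m'(q)|\le C/(P^2q)$.
\item $F(s)\le C(1+s)/P$, and $PF(s)\to\theta s$ as $P\to\infty$. Moreover, $\E[T;\gamma\le s]\le AF(s)$ and $\E[U;\gamma\le s]\le BF(s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
With $q=|v|^2$, we have $(T,U)=(q/z,z+q)$. The Jacobian is $(z+q)/z^2$, which gives 1).

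Given $T$, the variable $v$ is $\mathcal{CN}(0,BT/(1+T))$. Hence
\[
m(q)=\frac1{\pi AB}\int_0^\infty\Bigl(1+\frac1T\Bigr)\exp\Bigl(-\frac TA-\frac qB-\frac q{BT}\Bigr)\dd T,
\]
a mixture of decreasing exponentials, and so log-convex. The inequality $e^{-u}\le u^{-1/2}$ bounds the integral by $e^{-q/B}(A+\sqrt{\pi AB/q})$. The range $A\le T\le2A$ gives the lower bound. Differentiating and using $(1+1/T)^2\le2+2/T^2$ gives $|m'(q)|\le2(A+B/q)/(\pi AB^2)$. This proves 2).

The event $\gamma\le s$ occurs exactly when $T\le s$, or $U\le s$, or $0<(T-s)(U-s)\le s(s+1)$. It forces $\min\{T,U\}\le2s+1$, which gives the bound on $F$. For fixed $s$, memorylessness shows that the case $T,U>s$ contributes $O(P^{-2}\log P)$, which gives the limit. Finally, $\gamma$ increases in each of $T$ and $U$. Given one of them, the event $\gamma\le s$ truncates the other from above, and so cannot increase its mean.
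\end{proof}

\section{The Performance of Arbitrary Codebooks}
\label{secgeneral}
\subsection{A Uniform Estimate}
Fix a codebook $\cC$ and $P\ge2$. For $\bt\in[1,P]^R$, which represents the levels of the forwarded noises $z_r$, define
\[
\nu(\bx,\bt)=1+\sum_r|x_r|^2t_r,\qquad\bx^{\bt}=\sqrt{P/\nu(\bx,\bt)}\;\bx.
\]
Choose $\bx_1,\ldots,\bx_{2R}\in\cC$, with repetitions allowed, to maximize the determinant of
\[
\bM(\bt)=\bI+\sum_{i=1}^{2R}(\bx_i^{\bt})^*\bx_i^{\bt}.
\]
Let $\mu_r(\bt)\le1$ be the $r$th diagonal entry of $\bM(\bt)^{-1}$. The next lemma shows that this one matrix represents the whole codebook. Its proof is a discrete form of the maximal-determinant argument of Kiefer and Wolfowitz \cite{kw}.

\begin{lemma}\label{lemM}
We have $(\bx^{\bt})^*\bx^{\bt}\preceq\bM(\bt)$ for every $\bx\in\cC$. Also, $M_{rr}(\bt)\le1+2RP/t_r$ and $\mu_r(\bt)\ge ct_r/P$. If $L\ge1$ and $\nu(\bx,\bt)\le L\nu(\bx,\bt')$ for all $\bx\in\cC$, then $\bM(\bt')\preceq(2R+1)L\,\bM(\bt)$.
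\end{lemma}
\begin{proof}
Write $\bM=\bM(\bt)$, $\ba_i=\bx_i^{\bt}$ and $\ba=\bx^{\bt}$. Since $\sum_i\ba_i\bM^{-1}\ba_i^*=\operatorname{tr}(\bI-\bM^{-1})<R$, some $i$ has $\ba_i\bM^{-1}\ba_i^*\le1/2$. Replacing this $\ba_i$ by $\ba$ multiplies the determinant by at least $\frac12(1+\ba\bM^{-1}\ba^*)$. Maximality gives $\ba\bM^{-1}\ba^*\le1$, which is the first claim. The second follows from $|x^{\bt}_r|^2\le P/t_r$ and $\mu_r\ge1/M_{rr}$. For the last, apply the first claim to each term of $\bM(\bt')$.
\end{proof}

Let $G(\bx_1,\ldots,\bx_k)=\det[\bx_i\bx_j^*]_{i,j}$ be the Gram determinant, equal to $1$ for $k=0$. For $S\subset[R]$, put
\[
V_S=\max_{0\le k\le R}\ \max_{\bx_1,\ldots,\bx_k\in\cC}G(\bx_1,\ldots,\bx_k)\prod_{i=1}^k\frac{P}{1+P\|(\bx_i)_S\|^2},
\qquad W=\max_{S\subset[R]}\frac{P^{-|S|}}{V_S}.
\]
By the Cauchy--Binet formula,
\begin{equation}\label{gram}
\det\bM(\bt)\asymp\max_{0\le k\le R}\ \max_{\bx_1,\ldots,\bx_k\in\cC}G(\bx_1^{\bt},\ldots,\bx_k^{\bt}).
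\end{equation}
In particular, $\det\bM(\bt)\asymp V_S$ when $t_r\in[P/2,P]$ on $S$ and $t_r=1$ elsewhere. Informally, $P^{-|S|}$ is the cost of a deep first-hop fade at the relays in $S$, and $1/V_S$ is the cost of defeating the codebook after that fade.

\begin{theorem}\label{thmgeneral}
Let $P\ge2$, $n=\lfloor\log_2P\rfloor$ and $\mathcal{Z}=\{1,2,4,\ldots,2^n\}$. For every codebook $\cC$,
\begin{equation}\label{dyadic}
\SER(\cC)\asymp\sum_{\bt\in\mathcal{Z}^R}\frac1{\det\bM(\bt)}\prod_{r:\,t_r>1}\frac{\mu_r(\bt)}{t_r},
\end{equation}
and
\begin{equation}\label{vertex}
cW\le\SER(\cC)\le C(\log P)^RW.
\end{equation}
The constants are independent of $\cC$ and $P$.
\end{theorem}
The proof is in Appendix~\ref{appgeneral}. Computing $V_S$ from $\cD_P$, we obtain for every d-codebook
\begin{equation}\label{divformula}
\dv(\cD)=\lim_{P\to\infty}\ \min_{S\subset[R]}\Bigl(|S|+\frac{\log V_S}{\log P}\Bigr),
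\end{equation}
where each side exists if the other does.

\subsection{The Performance of I-Codebooks}
Let $\cC_S=\{\bx\in\cC:\bx_S=\mathbf{0}\}$, and define
\[
\tau=\min\{|S|:\cC_S=\emptyset\},\qquad\Phi(S)=|S|+\rank\cC_S.
\]
The span of $\cC_S$ projects injectively onto some set of $\rank\cC_S$ coordinates. Together with $S$, these coordinates meet every support. Hence $\Phi(S)\ge\tau$, and we call $S$ \emph{tight} if equality holds. Let $S_\star$ be the set of relays for which $\cC$ contains an SRS vector, and put
\[
\kappa=\max\{\rank\cC_S:S\text{ is tight and }S\supset S_\star\}.
\]
Any set that attains $\tau$ is admissible in this maximum.

\begin{theorem}\label{thmi}
Every i-codebook has $\dv(\cC)=\tau$. If $\cC$ is finite, then for $P\ge2$,
\begin{equation}\label{logs}
\SER(\cC)\asymp P^{-\tau}(\log P)^{\kappa},
\end{equation}
with constants that may depend on $\cC$.
\end{theorem}
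\begin{proof}
Allow the constants to depend on $\cC$. A basis chosen from $\cC_S$ gives $V_S\ge cP^{\rank\cC_S}$, so $W\le CP^{-\tau}$. If $S$ attains $\tau$, compactness gives $\min_{\bx\in\cC}\|\bx_S\|>0$. Then $V_S\le C$, so $W\ge cP^{-\tau}$. Now (\ref{vertex}) yields $\dv(\cC)=\tau$. We prove (\ref{logs}) in Appendix~\ref{applogs}.
\end{proof}

\begin{example}[OMRS]
If $\cC$ has $K$ vectors with disjoint supports, then $\tau=K$. This proves \cite[Conjecture 1]{kj}. The set $S_\star$ is tight, so $\kappa=K-|S_\star|$. Each codeword that uses more than one relay thus costs exactly one factor of $\log P$.
\end{example}

\begin{example}
The codebook $\{[0\;1\;1],[1\;0\;1],[1\;1\;0]\}$ of \cite[Example 1]{kj} has $\tau=2$ and $\kappa=1$. The codebook $\{[0\;1\;{-1}],[1\;0\;{-1}],[1\;{-1}\;0]\}$ has the same supports but rank $2$, so $\tau=\kappa=2$. The supports determine the diversity, but not the logarithmic factor.
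\end{example}

\section{Diversity-Optimal D-Codebooks}
\label{secdiv}
\subsection{The Rate of Convergence to SRS}
We measure how far a codebook is from containing all the SRS vectors by
\[
\delta(\cC)=\max_{r}\min_{\bx\in\cC}\sum_{q\ne r}|x_q|^2.
\]
\begin{theorem}\label{thmlarge}
For every codebook $\cC$ and $P\ge2$, with $L=1+P\delta(\cC)$,
\[
cL\le P^R\,\SER(\cC)\le CL^{2R}.
\]
Consequently, $\SER(\cD_P)=O(P^{-R})$ if and only if $\delta(\cD_P)=O(1/P)$. Also, $\dv(\cD)=R$ if and only if $\delta(\cD_P)\le P^{-1+o(1)}$.
\end{theorem}
\begin{proof}
Let $r$ attain the maximum in $\delta=\delta(\cC)$, and let $S=[R]-\{r\}$. Take $t_q=P$ on $S$ and $t_r=1$. Then $\nu(\bx,\bt)\ge L$ for all codewords, so $M_{rr}(\bt)\le1+2RP/L\le CP/L$. The other diagonal entries are at most $2R+1$. Hadamard's inequality gives $V_S\le CP/L$, and (\ref{vertex}) gives the lower bound.

The upper bound is trivial if $\delta\ge1$. Otherwise, for each $r$, some codeword $\bx$ satisfies $\|\bx-\be_r\|^2\le\delta$ after a change of phase. For any $\bt$, it has $\nu(\bx,\bt)\le2Lt_r$. By Lemma~\ref{lemM},
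\[
\be_r^*\be_r\preceq2\bx^*\bx+2\delta\bI\preceq(6Lt_r/P)\,\bM(\bt),
\]
that is, $\mu_r(\bt)\le6Lt_r/P$. Hadamard's inequality gives $1/\det\bM(\bt)\le\prod_r(6Lt_r/P)$. The sum in (\ref{dyadic}) is therefore at most
\[
(6L/P)^R\Bigl(1+\sum_{k=1}^n6L2^k/P\Bigr)^R\le CL^{2R}P^{-R}.\qedhere
\]
\end{proof}
A $K$-optimal codebook with $K\ge R$ is at least as good as SRS, so it has $\delta=O(1/P)$. This improves the rate $O(1/\log P)$ of \cite[Theorem 3]{kj} to the rate conjectured there.

\subsection{Small Codebooks}
For codebooks with at most $R$ vectors, the relevant quantity is the load on the most heavily shared relay.
\begin{theorem}\label{thmsmall}
Let $|\cC|=K\le R$ and $P\ge2$, and put
\[
L(\cC,P)=\frac1{1+P}\max_r\prod_{\bx\in\cC}\bigl(1+P|x_r|^2\bigr)\ge1.
\]
Then $cL\le P^K\,\SER(\cC)\le C(L\log P)^R$. Consequently, a d-codebook of cardinality $K$ has diversity $K$ if and only if $L(\cD_P,P)=P^{o(1)}$.
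\end{theorem}
\begin{proof}
Hadamard's inequality gives $V_{\{r\}}\le\prod_{\bx\in\cC}2RP/(1+P|x_r|^2)$, since every factor on the right is at least $1$. With (\ref{vertex}), this proves the lower bound.

The upper bound is trivial if $L\ge P/(4R^2)$. Otherwise, choose for each codeword an index $\iota(\bx)$ with $|x_{\iota(\bx)}|=1$. Every other codeword $\by$ has $1+P|y_{\iota(\bx)}|^2\le L$, and so $|y_{\iota(\bx)}|\le1/(2R)$. The indices $\iota(\bx)$ are thus distinct, and the corresponding $K\times K$ submatrix of the codebook has all singular values at least $1/2$. Hence the Gram determinant of $\cC$ is at least $4^{-K}$, and
\[
V_S\ge cP^K\prod_{r\in S}\prod_{\bx\in\cC}(1+P|x_r|^2)^{-1}\ge cP^K\bigl((1+P)L\bigr)^{-|S|}.
\]
It follows that $W\le CL^RP^{-K}$, and (\ref{vertex}) completes the proof.
\end{proof}
In particular, diversity $K$ forces $\sum_r|x_r||y_r|\le P^{-1/2+o(1)}$ for distinct codewords. The bound in \cite[Theorem 6]{kj} for optimal codebooks is $O(1/\log P)$. Even the stronger pairwise bound is not sufficient, as the next example shows.

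\begin{example}
Let $R=4$ and $\cD_P=\{\be_i+P^{-1/4}\be_4:i=1,2,3\}$. The pairwise overlaps equal $P^{-1/2}$. The minimum in (\ref{divformula}) is attained at $S=\{4\}$, where $V_S\asymp P^{3/2}$. Thus $\dv(\cD)=5/2<3$.
\end{example}

\section{The Exact Optimality of Relay Selection}
\label{secexact}
\subsection{Codebooks with at Most $R$ Vectors}
Let $\epsilon(\cC)$ be the maximum, over $\bx\in\cC$, of the second largest of $|x_1|,\ldots,|x_R|$, counted with multiplicity. Set $\epsilon(\cC)=0$ if $R=1$. Thus $\epsilon(\cC)=0$ exactly when every codeword is an SRS vector. For $K\le R$, let
\[
\SER^{\mathrm{sel}}(K)=\min_{J\subset[R],\,|J|=K}\SER(\{\be_j:j\in J\}).
\]

\begin{theorem}\label{thmexact}
There are constants $c>0$ and $\Psi<\infty$, depending only on the network parameters, such that for all $1\le K\le R$, all $P\ge\Psi$ and all codebooks with $|\cC|\le K$,
\begin{equation}\label{stability}
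\SER(\cC)\ge\SER^{\mathrm{sel}}(K)+c\,\epsilon(\cC)^2\,\frac{\log P}{P^K}.
\end{equation}
For $P\ge\Psi$, every $K$-optimal codebook consists of SRS vectors for $K$ distinct relays. If the relays are ordered so that $\theta_1\le\cdots\le\theta_R$, the optimal SER satisfies
\begin{equation}\label{arraygain}
\lim_{P\to\infty}P^K\min_{|\cC|\le K}\SER(\cC)=\frac{\Gamma(K+\frac12)}{2\sqrt\pi}\,\theta_1\cdots\theta_K.
\end{equation}
\end{theorem}

High-power formulas of the type (\ref{arraygain}) are known for selection schemes \cite{zhao5,zhao6}. What is new is that no other codebook does as well. The reason is that giving amplitude $\epsilon$ to an additional relay improves the signal by a relative amount $O(\epsilon^2)$, whereas the noise it forwards has mean of order $\epsilon^2\log P$.

The next two lemmas make this precise. Let $|J|=K$, and let $\cC=\{\bx_j:j\in J\}$ with $x_{jj}=1$. Then $\epsilon=\epsilon(\cC)$ is the largest of the $|x_{jr}|$ with $r\ne j$. Consider the events
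\[
\Omega(s)=\{\SNR(\bx_j)\le s\ \ \forall j\in J\},\qquad
\Omega_0(s)=\{|\bx_j\bv|^2\le s(1+z_j)\ \ \forall j\in J\}.
\]
The event $\Omega_0(s)\subset\Omega(s)$ is the outage event when the noise of the additional relays is ignored. Let $F_J(s)=\prod_{j\in J}F_j(s)$ be the outage probability of selection among $J$.

\begin{lemma}\label{lemsignal}
For all $P\ge2$ and $s>0$, we have $\Pr(\Omega_0(s))\ge F_J(s)-C\epsilon^2(1+s)^{K+1}P^{-K}$.
\end{lemma}

\begin{lemma}\label{lemnoise}
Let $s_0=6R^3$. For all $P\ge4s_0(1+2R^2)$ and $s\in[s_0,2s_0]$, we have $\Pr(\Omega(s)-\Omega_0(s))\ge c\epsilon^2P^{-K}\log P$.
\end{lemma}

The proofs are in Appendices~\ref{appsignal} and~\ref{appnoise}. Both lemmas hold for all $\epsilon\in[0,1]$, however small $\epsilon$ is compared with $1/P$. This is what allows an exact conclusion at finite power.

\begin{proof}[Proof of Theorem~\ref{thmexact}]
By (\ref{ser}), Lemma~\ref{lemstat} and dominated convergence,
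\begin{equation}\label{sellimit}
P^K\SER(\{\be_j:j\in J\})\to\frac{\Gamma(K+\frac12)}{2\sqrt\pi}\prod_{j\in J}\theta_j.
\end{equation}
Choose a unit-modulus coordinate of each codeword, and let $J$ be the set of chosen indices. If $|J|<K$, then $V_J\le C$, and (\ref{vertex}) gives $\SER(\cC)\ge cP^{-K+1}$. For large $P$, this implies (\ref{stability}) with strict inequality.

If $|J|=K$, we may change phases so that $\cC$ has the form above. Substituting Lemmas~\ref{lemsignal} and~\ref{lemnoise} into (\ref{ser}) gives
\[
\SER(\cC)\ge\SER(\{\be_j:j\in J\})+\epsilon^2P^{-K}(c\log P-C).
\]
This proves (\ref{stability}) for large $P$. A $K$-optimal codebook must therefore have $|J|=K$ and $\epsilon=0$. Finally, (\ref{arraygain}) follows from (\ref{sellimit}).
\end{proof}

If $K=R$ or $\theta_K<\theta_{K+1}$, then (\ref{sellimit}) also shows that the single i-codebook $\{\be_1,\ldots,\be_K\}$ is $K$-optimal at all sufficiently high powers.

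\subsection{Codebooks with $R+1$ Vectors}
One might expect larger optimal codebooks to contain the SRS vectors exactly as well. This fails as soon as one more codeword is available.

\begin{proposition}\label{propsharp}
Let $R\ge2$ and $P>0$. No $(R+1)$-optimal codebook contains an SRS vector for every relay.
\end{proposition}
\begin{proof}
Up to phases, such a codebook is $\{\be_1,\ldots,\be_R\}\cup\{\bx\}$. If $\bx$ is an SRS vector, it is redundant. Replacing it by $\be_1+\be_2$ then strictly lowers the SER. Indeed, this vector beats every $\be_r$ on an open set of channels, where $v_1\approx v_2\approx1$ and all other $v_r$ and all $z_r$ are small.

Otherwise, normalize $\bx$ so that $x_j=1$ for some $j$. Put $w=\sum_{r\ne j}x_rv_r$, which is almost surely nonzero, and $N=\sum_{r\ne j}|x_r|^2z_r$. For $0\le u<1$, replace $\be_j$ by $\be_j-u(\bx-\be_j)$. The square root of its SNR is $|v_j-uw|/\sqrt{1+z_j+u^2N}$. This is Lipschitz in $u$, with the integrable constant $|w|+(|v_j|+|w|)\sqrt N$.

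Let $\phi$ be the angle between $v_j$ and $w$. Ties between codewords have probability zero, so the right derivative of the SER at $u=0$ is
\begin{equation}\label{deriv}
\E\Bigl[\frac{e^{-\gamma_j}|w|\cos\phi}{\sqrt{\pi(1+z_j)}};\ \be_j\text{ is the best codeword}\Bigr].
\end{equation}
The vector $\be_j$ is best exactly when $\gamma_j>\gamma_r$ for all $r\ne j$ and
\[
\cos\phi<b:=\frac{\gamma_jN-|w|^2}{2|v_j||w|}.
\]
Condition on everything except the phase of $v_j$. Then $\phi$ is uniform and $b$ is fixed. We have $\E[\cos\phi;\cos\phi<b]\le0$, with strict inequality if $|b|<1$. The conditions $|b|<1$ and $\gamma_j>\max_{r\ne j}\gamma_r$ hold together with positive probability: take $|v_j|$ and $z_j$ near $1$, the other $v_r$ small with $w\neq0$, and the other $z_r$ much smaller than $|w|$. Hence (\ref{deriv}) is negative, and the codebook is not optimal.
\end{proof}

\section{Conclusions}
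\label{secconc}
We have determined the SER of every beamforming codebook in the parallel AF network up to a constant factor. This gives the diversity of all i-codebooks and d-codebooks, and settles both conjectures of \cite{kj}. With at most $R$ codewords, relay selection is exactly and uniquely optimal above a finite power threshold, which we have not evaluated numerically. With more than $R$ codewords, we have not identified the optimal codebooks. They come within squared distance $O(1/P)$ of the SRS vectors, but in general they do not contain them all.

\appendices
\section{Proof of Theorem \ref{thmgeneral}}
\label{appgeneral}
For $\bt\in\{1,2,4,\ldots\}^R$, let $S=\{r:t_r>1\}$. The \emph{cell} of $\bt$ is the event that $t_r/2<z_r\le t_r$ for $r\in S$ and $z_r\le1$ for $r\notin S$. The cells partition the probability space.

\subsection{The Lower Bound in (\ref{dyadic})}
Fix $\bt\in\mathcal{Z}^R$, write $\bM=\bM(\bt)$, and let $\mathcal{E}=\{\bv:\bv^*\bM\bv\le P\}$. On the cell of $\bt$, we have $\nu(\bx,\bt)\le(R+2)(1+\sum_r|x_r|^2z_r)$. If also $\bv\in\mathcal{E}$, Lemma~\ref{lemM} gives $\SNR(\bx)\le R+2$ for every codeword.

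On $\mathcal{E}$ we have $\|\bv\|^2\le P$. For $0<|v|^2\le P$, (\ref{density}) gives
\[
\int_{t/2}^t\psi\dd z\ge\frac{c|v|^2}{P^2t}\quad(2\le t\le P),\qquad
\int_0^1\psi\dd z\ge\frac c{AB}\int_0^1\frac{|v|^2}{z^2}e^{-|v|^2/(Az)}\dd z\ge\frac cP.
\]
The volume of $\mathcal{E}$ is a constant times $P^R/\det\bM$. For $\bv$ uniform on $\mathcal{E}$, each $v_r/\sqrt{P\mu_r}$ is distributed as one coordinate of a uniform point in the unit ball of $\mathbb{C}^R$. By a union bound, $|v_r|^2\ge cP\mu_r$ for all $r$ on at least half of $\mathcal{E}$. The cell therefore contributes at least
\[
c\,\frac{P^R}{\det\bM}\,P^{-(R-|S|)}\prod_{r\in S}\frac{P\mu_r}{P^2t_r}=\frac c{\det\bM}\prod_{r\in S}\frac{\mu_r}{t_r}
\]
to the SER. Summing over $\bt$ proves the lower bound.

\subsection{The Upper Bound in (\ref{dyadic})}
Consider any cell $\bt$. Put $\bar t_r=\min\{t_r,2^n\}$ and $L=\max_rt_r/\bar t_r$, and write $\bM=\bM(\bar\bt)$ and $\mu_r=\mu_r(\bar\bt)$. On the cell,
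\[
\max_{\bx\in\cC}\SNR(\bx)\ge\bv^*\mathbf{N}\bv,\qquad\mathbf{N}=\frac{\bM-\bI}{2RLP},\qquad N_{rr}\le1.
\]
The conditional error probability is thus at most $h(\bv)=e^{-\bv^*\mathbf{N}\bv}$. We integrate out each $z_r$.

For $r\in S$, (\ref{density}) gives
\[
\int_{t_r/2}^{t_r}\psi_r\dd z_r\le C\,\frac{t_r+|v_r|^2}{P^2t_r}\,e^{-c(t_r+|v_r|^2)/P}.
\]
For $r\notin S$, we bound the integral by $m_r(|v_r|^2)\le CP^{-1}e^{-|v_r|^2/B_r}(1+1/|v_r|)$. The singular term can be dropped at the cost of a constant. To see this, fix the other coordinates of $\bv$. By Jensen's inequality and $N_{rr}\le1$, the value of $h$ at $v_r$ is at most $e$ times its average over the unit disk centered at $v_r$. Hence
\[
\int_{|v_r|\le1}\frac h{|v_r|}\dd v_r\le C\int_{|v_r|\le2}h\dd v_r.
\]
Applying this to each $r\notin S$ in turn, the cell contributes at most
\[
CP^{-R}\int_{\mathbb{C}^R}\exp\Bigl(-\frac{c\,\bv^*\bM\bv}{LP}\Bigr)\prod_{r\in S}\frac{t_r+|v_r|^2}{Pt_r}\,e^{-ct_r/P}\dd\bv
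\le\frac{CL^R}{\det\bM}\prod_{r\in S}\frac{t_r+LP\mu_r}{Pt_r}\,e^{-ct_r/P}.
\]
The last step is H\"older's inequality for Gaussian moments. By Lemma~\ref{lemM}, $t_r\le L\bar t_r\le CLP\mu_r$. The contribution is therefore at most $CL^{2R}\prod_{r\in S}e^{-ct_r/P}$ times the term of (\ref{dyadic}) indexed by $\bar\bt$. These factors have a bounded sum over all $\bt$ with a given $\bar\bt$, because $\sum_{k\ge0}2^{2Rk}e^{-c2^k}<\infty$. This proves (\ref{dyadic}).

\subsection{Proof of (\ref{vertex})}
Take $t_r=2^n$ on $S$ and $t_r=1$ elsewhere. Then $\mu_r\ge c$ on $S$, so this term of (\ref{dyadic}) is at least $cP^{-|S|}/V_S$. This gives the lower bound.

The sum has at most $C(\log P)^R$ terms, and each is at most $g(\bt)=1/(\det\bM(\bt)\prod_rt_r)$. At the vertices of $[1,P]^R$, we have $g\le CW$. Fix $\bt$ and $r$, and let $\bt'$ and $\bt''$ be $\bt$ with $t_r$ replaced by $1$ and $P$, respectively. It suffices to prove that
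\begin{equation}\label{tovertex}
g(\bt)\le C\max\{g(\bt'),g(\bt'')\},
\end{equation}
since we can then move the coordinates to endpoints one at a time.

Suppose first that $|x_r|^2t_r\le\nu(\bx,\bt)/2$ for all codewords. Then $\nu(\bx,\bt)\le2\nu(\bx,\bt')$. Lemma~\ref{lemM} gives $\det\bM(\bt')\le C\det\bM(\bt)$, so $g(\bt)\le Cg(\bt')$.

Otherwise, some $\ba=\bx^{\bt}$ has $|a_r|^2\ge P/(2t_r)$. By Lemma~\ref{lemM}, $\bM(\bt'')+\ba^*\ba\preceq(2R+2)\bM(\bt)$ and $M_{rr}(\bt'')\le2R+1$. The Cauchy--Schwarz inequality now gives
\[
C\det\bM(\bt)\ge\det\bM(\bt'')\bigl(1+\ba\bM(\bt'')^{-1}\ba^*\bigr)
\ge\det\bM(\bt'')\frac{|a_r|^2}{M_{rr}(\bt'')}\ge\frac{cP}{t_r}\det\bM(\bt'').
\]
Thus $g(\bt)\le Cg(\bt'')$, which proves (\ref{tovertex}).\hfill$\square$

\section{Proof of (\ref{logs})}
\label{applogs}
Here the constants may depend on the finite codebook $\cC$. A point $\bt\in\mathcal{Z}^R$ corresponds to the chain $S_1\supset\cdots\supset S_n$ with $S_i=\{r:t_r\ge2^i\}$. We have
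\[
\prod_rt_r=2^{\sum_i|S_i|},\qquad\frac P{\nu(\bx,\bt)}\asymp2^{|\{i:\,\bx\in\cC_{S_i}\}|}.
\]
A linearly independent family contains at most $\rank\cC_{S_i}$ members of $\cC_{S_i}$. A basis adapted to $\cC_{S_1}\subset\cdots\subset\cC_{S_n}$ attains this bound for all $i$. The Gram determinants of codewords take only finitely many values, so (\ref{gram}) gives $\det\bM(\bt)\asymp2^{\sum_i\rank\cC_{S_i}}$. The term of (\ref{dyadic}) indexed by $\bt$ is therefore comparable to
\begin{equation}\label{chainterm}
2^{-\sum_i\Phi(S_i)}\prod_{r\in S_1}\mu_r(\bt).
\end{equation}

\subsection{The Upper Bound}
If $\be_r\in\spn\cC_{S_i}$, then Lemma~\ref{lemM} gives
\[
\be_r^*\be_r\preceq C\sum_{\bx\in\cC_{S_i}}\bx^*\bx\preceq C2^{i-n}\bM(\bt).
\]
Taking the least such $i$, we get $\mu_r(\bt)\le C2^{-|\{i:\,\be_r\in\spn\cC_{S_i}\}|}$. Call $S_i$ \emph{good} if it is tight and $\be_r\notin\spn\cC_{S_i}$ for all $r\in S_1$. Then (\ref{chainterm}) is at most $C2^{-n\tau-b}$, where $b$ is the number of indices $i$ for which $S_i$ is not good.

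We claim that a chain contains at most $\kappa+1$ distinct good sets. First, if $S$ is tight then so is $S\cup S_\star$, because adding an element of $S_\star-S$ lowers the rank by at least one. Now let $S$ and $S'$ be the smallest and largest good sets. Since $S$ is good, $S'-S$ is disjoint from $S_\star$. Hence
\[
|S'-S|=|S'\cup S_\star|-|S\cup S_\star|\le\tau-|S\cup S_\star|=\rank\cC_{S\cup S_\star}\le\kappa,
\]
which proves the claim.

Group the chains by their list of distinct sets; the number of lists is bounded. Within a group, a chain is specified by multiplicities that sum to $n$. The multiplicities of the sets that are not good contribute convergent geometric series. Once they are fixed, there are at most $n^\kappa$ choices for the rest. The total is thus at most $Cn^\kappa2^{-n\tau}$.

\subsection{The Lower Bound}
Take a tight $S\supset S_\star$ for which $\mathcal{V}=\spn\cC_S$ has dimension $\kappa$. Choose coordinates $r_1,\ldots,r_\kappa\notin S$ onto which $\mathcal{V}$ projects bijectively. For any subset $I$ of these coordinates, $\rank\cC_{S\cup I}\le\kappa-|I|$, so $S\cup I$ is tight.

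No $\be_r$ lies in $\mathcal{V}$. If one did, $r$ would be one of the $r_k$. Let $I$ consist of the other $\kappa-1$ chosen coordinates. Then $\cC_{S\cup I}$ has rank one and lies in $\mathbb{C}\be_r$. This gives $r\in S_\star\subset S$, a contradiction.

Now take $t_r=2^n$ on $S$, any values $t_{r_1},\ldots,t_{r_\kappa}\in\mathcal{Z}$, and $t_r=1$ elsewhere. There are $(n+1)^\kappa$ such points, and all their sets $S_i$ are tight. For each $r$, fix a column vector $\mathbf{u}$ with $u_r=1$ that is annihilated by $\mathcal{V}$. Codewords outside $\cC_S$ have $\nu(\bx,\bt)\ge cP$, so $\mathbf{u}^*\bM(\bt)\mathbf{u}\le C$. By the Cauchy--Schwarz inequality, $\mu_r(\bt)\ge c$. Each of these points therefore contributes at least $c2^{-n\tau}$ in (\ref{chainterm}).\hfill$\square$

\section{Proof of Lemma \ref{lemsignal}}
\label{appsignal}
Since $F_J(s)\le C(1+s)^KP^{-K}$, we may assume that $\epsilon\le1/(2R)$. We shall take the received signals $\bx_j\bv$ as new variables and average over their phases, which removes all terms of first order in $\epsilon$. The density $m$ is singular at the origin, and we first separate this singularity.

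\subsection{Decomposition for One Relay}
Put $q_0=\min\{s,1\}/4$ and $\Lambda=|m'(q_0)|/m(q_0)$. By Lemma~\ref{lemstat}, $\Lambda q_0\le C$. Define
\[
\widetilde m(q)=\begin{cases}m(q_0)e^{\Lambda(q_0-q)},&q<q_0,\\ m(q),&q\ge q_0,\end{cases}
\qquad m^\circ=m-\widetilde m.
\]
Since $\log m$ is convex, $m^\circ\ge0$. The function $\log\widetilde m$ is convex, decreasing and $\Lambda$-Lipschitz. We introduce three measures, each with a weight $\ell$:
\begin{align*}
\mathrm{d}\eta^1&=\psi(z,y)\,\mathbf{1}\{s<|y|^2\le s(1+z)\}\dd z\dd y,&\ell&=\lambda(z),\\
\mathrm{d}\eta^2&=\widetilde m(|y|^2)\,\mathbf{1}\{|y|^2\le s\}\dd y,&\ell&=\Lambda,\\
\mathrm{d}\eta^3&=m^\circ(|y|^2)\dd y,&\ell&=1/s.
\end{align*}
Let $\eta$ be their disjoint union. Its $y$-marginal is the law of $v$ restricted to $\{\gamma\le s\}$. We claim that
\begin{gather}
\int\mathrm{d}\eta=F(s)\le\frac{C(1+s)}P,\qquad\int|y|^2\dd\eta\le C(1+s),\label{mom1}\\
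\int\ell\dd\eta\le\frac{C(1+s)^2}{P^2},\qquad\int\ell|y|^2\dd\eta\le\frac{C(1+s)^2}P.\label{mom2}
\end{gather}
The bounds (\ref{mom1}) follow from Lemma~\ref{lemstat} and $|v|^2\le U$. For (\ref{mom2}), we first have
\begin{align*}
\int\frac{\mathrm{d}\eta^1}{Az}&\le\frac1{A^2B}\int_0^\infty\frac{e^{-z/B}}{z^3}\int_s^{s(1+z)}(z+q)e^{-q/(Az)}\dd q\dd z\\
&\le\frac s{A^2B}\int_0^\infty\Bigl(\frac s{z^2}+\frac{1+s}z\Bigr)e^{-s/(Az)-z/B}\dd z
\le\frac s{A^2B}\Bigl(A+(1+s)\sqrt{\frac{\pi AB}s}\Bigr),
\end{align*}
where the last step uses $e^{-u}\le u^{-1/2}$ in the second term. Adding $F(s)/B$, we get $\int\ell\dd\eta^1\le C(1+s)^2/P^2$. Next, by Lemma~\ref{lemstat},
\begin{align*}
\int\ell\dd\eta^2&\le\pi s\Lambda\widetilde m(0)=\pi se^{\Lambda q_0}|m'(q_0)|\le\frac{C(1+s)}{P^2},\\
\int\ell\dd\eta^3&\le\frac\pi s\int_0^{q_0}\bigl(m(q)-m(q_0)\bigr)\dd q=\frac\pi s\int_0^{q_0}q|m'(q)|\dd q\le\frac C{P^2}.
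\end{align*}
This proves the first bound in (\ref{mom2}). For $\eta^2$ and $\eta^3$, the second bound follows from these estimates and $|y|^2\le s$. For $\eta^1$, note that $\lambda(z)|v|^2\le U/B+T/A$, so $\int\ell|y|^2\dd\eta^1\le2F(s)$ by Lemma~\ref{lemstat}.

\subsection{Change of Variables}
Integrating out the $z_r$, we find that $\Pr(\Omega_0(s))$ is the integral over $\bv$ of $\prod_{r\notin J}m_r(|v_r|^2)$ times
\[
\prod_{j\in J}\Bigl[\int\mathbf{1}\{s<|\bx_j\bv|^2\le s(1+z_j)\}\,\psi_j(z_j,v_j)\dd z_j
+\mathbf{1}\{|\bx_j\bv|^2\le s\}\bigl(\widetilde m_j(|v_j|^2)+m_j^\circ(|v_j|^2)\bigr)\Bigr].
\]
Expand the product. Each of the $3^K$ terms assigns a type $a_j\in\{1,2,3\}$ to each $j\in J$, according to whether $\psi_j$, $\widetilde m_j$ or $m_j^\circ$ is chosen.

Fix one term $a$. Put $y_j=\bx_j\bv$ for $j$ of type 1 or 2, and $y_r=v_r$ for all other $r\in[R]$. As column vectors, $\by=(\bI+\bH)\bv$, where $\bH$ has zero diagonal and entries of modulus at most $\epsilon$. Its operator norm is at most $1/2$. Writing $(\bI+\bH)^{-1}=\bI+\bH'$, we have $\bH'=-\bH+\bH^2(\bI+\bH)^{-1}$. Hence
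\begin{equation}\label{matrix}
|H'_{jr}|\le C\epsilon,\qquad|H'_{jj}|\le2R^2\epsilon^2\le\tfrac12,\qquad|\det(\bI+\bH)|^{-2}\ge1-C\epsilon^2.
\end{equation}
The last bound holds because $\operatorname{tr}\bH=0$.

Let $\eta_a$ be the product of the measures $\eta_j^{a_j}$ for $j\in J$ and the laws of $v_r$ for $r\notin J$. The total masses of the $\eta_a$ sum to $F_J(s)$. In the new variables, our term equals
\begin{equation}\label{term}
|\det(\bI+\bH)|^{-2}\int\chi\,e^{\Delta}\dd\eta_a,\qquad
\Delta=\sum_{j:\,a_j=1}\log\frac{\psi_j(z_j,v_j)}{\psi_j(z_j,y_j)}+\sum_{j:\,a_j=2}\log\frac{\widetilde m_j(|v_j|^2)}{\widetilde m_j(|y_j|^2)}.
\end{equation}
Here $\chi$ is the indicator that $|\bx_j\bv|^2\le s$ for all $j$ of type 3.

For $j$ of type 3, we have $|v_j|=|y_j|\le\sqrt s/2$ on the support of $\eta_a$. Thus $|\bx_j\bv|\le\sqrt s/2+C\epsilon\|\by\|$. It follows that $\chi\ge\chi_0$, where
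\begin{equation}\label{chi}
\chi_0=\max\Bigl\{0,\ 1-C\epsilon^2\|\by\|^2\sum_{j:\,a_j=3}\ell_j\Bigr\}.
\end{equation}
The function $\chi_0$ does not depend on the phases of the $y_r$.

\subsection{Averaging over Phases}
The measure $\eta_a$ is invariant under separate rotations of $y_1,\ldots,y_R$. Let $\langle\cdot\rangle$ denote the average over these rotations. We have $v_j=(1+H'_{jj})y_j+\sum_{r\ne j}H'_{jr}y_r$, and the cross terms in $|v_j|^2$ average to zero. By (\ref{matrix}),
\begin{equation}\label{avg1}
\langle|v_j|^2\rangle\le|y_j|^2+C\epsilon^2\|\by\|^2.
\end{equation}
The function $v\mapsto\log(z_j+|v|^2)$ is subharmonic. Rotating all $y_r$ with $r\ne j$ by a common phase therefore gives
\begin{equation}\label{avg2}
\langle\log(z_j+|v_j|^2)\rangle\ge\log\bigl(z_j+|1+H'_{jj}|^2|y_j|^2\bigr)\ge\log(z_j+|y_j|^2)-C\epsilon^2.
\end{equation}
By (\ref{density}), (\ref{avg1}) and (\ref{avg2}), a summand of type 1 in $\Delta$ has average at least $-C\epsilon^2(1+\ell_j\|\by\|^2)$. For a summand of type 2, Jensen's inequality and the properties of $\log\widetilde m_j$ give
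\[
\langle\log\widetilde m_j(|v_j|^2)\rangle\ge\log\widetilde m_j(\langle|v_j|^2\rangle)\ge\log\widetilde m_j(|y_j|^2)-C\epsilon^2\ell_j\|\by\|^2.
\]
Now use $\langle e^\Delta\rangle\ge1+\langle\Delta\rangle$, together with (\ref{matrix}) and (\ref{chi}). If nonnegative numbers are at least $1-b_i$ with $b_i\ge0$, their product is at least $1-\sum_ib_i$. Applying this to the three factors in (\ref{term}) and summing over $a$, we obtain
\[
\Pr(\Omega_0(s))\ge F_J(s)-C\epsilon^2\sum_a\int\Bigl(1+\sum_{j\in J}\sum_{r=1}^R\ell_j|y_r|^2\Bigr)\dd\eta_a.
\]
After summation over $a$, each integral factorizes over the relays. By (\ref{mom1}) and (\ref{mom2}), the integral of $\ell_j|y_r|^2$ is at most $C$ times
\[
\frac{(1+s)^2}P\Bigl(\frac{1+s}P\Bigr)^{K-1},\qquad
\frac{(1+s)^3}{P^2}\Bigl(\frac{1+s}P\Bigr)^{K-2},\qquad
\frac{(1+s)^2}{P^2}\,P\Bigl(\frac{1+s}P\Bigr)^{K-1}
\]
in the cases $r=j$, $r\in J-\{j\}$ and $r\notin J$, respectively. The last case uses $\E|v_r|^2\le B_r$. All three expressions equal $(1+s)^{K+1}P^{-K}$, and the constant $1$ integrates to $F_J(s)$. This proves the lemma.\hfill$\square$

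\section{Proof of Lemma \ref{lemnoise}}
\label{appnoise}
We may assume that $\epsilon>0$, so $R\ge2$. Choose $k\in J$ and $r\ne k$ with $|x_{kr}|=\epsilon$. Let $\mathcal{G}$ be the event that
\[
|v_i|^2\le P\ \text{ and }\ z_i\le P\quad\text{for all }i\ne k,\qquad z_j\ge P/2\quad\text{for all }j\in J-\{k\}.
\]
Integrating (\ref{density}) over $P/2\le|v|^2\le P$ shows that, on the event $|v_i|^2\le P$, the variable $z_i$ has density at least $c/z^2$ on $[1,P]$. By independence,
\begin{equation}\label{meannoise}
\E[z_r;\mathcal{G}]\ge cP^{-(K-1)}\log P.
\end{equation}
Indeed, each $j\in J-\{k\}$ contributes a factor $c/P$. If $r\notin J$, the logarithm comes from $\int_1^Pz\cdot z^{-2}\dd z$. If $r\in J$, it comes from $z_r\ge P/2$.

Condition on the relays other than $k$, and suppose that $\mathcal{G}$ holds. Put
\[
w=\sum_{i\ne k}x_{ki}v_i,\qquad N=\epsilon^2z_r,\qquad\omega=1+|w|^2+N\le R^2P,\qquad y=v_k+w.
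\]
Consider the set of $(z_k,v_k)$ that satisfy
\begin{equation}\label{annulus}
\frac\omega P\le z_k\le\frac{2\omega}P,\qquad s(1+z_k)+\frac N2<|y|^2\le s(1+z_k)+N,\qquad\operatorname{Re}(y\bar w)\le0.
\end{equation}
This set has volume at least $\pi N\omega/(4P)$. On it, $z_k\le2R^2$ and $|v_k|^2\ge|y|^2+|w|^2\ge\omega/2$. Also,
\[
|v_k|^2\le2|y|^2+2|w|^2\le4s_0(1+2R^2)+2\omega\le\min\{C\omega,\ (2R^2+1)P\}.
\]
The exponent in (\ref{density}) is therefore bounded, and $\psi_k\ge c/\omega$. The conditional probability of (\ref{annulus}) is thus at least $cN/P$.

On (\ref{annulus}), the event $\Omega_0(s)$ fails because $|y|^2>s(1+z_k)$. However, $\Omega(s)$ holds. For codeword $k$, we have $|y|^2\le s(1+z_k+N)$, so $\SNR(\bx_k)\le s$. For $j\in J-\{k\}$, the bound $\|\bv\|^2\le3R^2P$ gives
\[
\SNR(\bx_j)\le R\|\bv\|^2/z_j\le6R^3\le s.
\]
Hence $\Pr(\Omega(s)-\Omega_0(s))\ge c\epsilon^2P^{-1}\E[z_r;\mathcal{G}]$, and (\ref{meannoise}) completes the proof.\hfill$\square$

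\end{document}
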